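\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title{A Short Proof for the Rate Region of the \\
Quadratic Gaussian Two-Encoder \\ Source-Coding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wagner, Tavildar, and
Viswanath that describes the rate region of the quadratic Gaussian
two-encoder source-coding problem. The sum-rate converse, which is the
hard part, is derived from the orthogonality principle, the
maximum-entropy property of the Gaussian distribution, and one change
of variables. It needs no auxiliary source and no optimization. Our
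approach is to split the error in the first source at its conditional
mean given the second source and the messages.
\end{abstract}

\section{Introduction}

The subject of this paper is the quadratic Gaussian two-encoder
source-coding problem. Two correlated Gaussian sequences are observed
at separate locations. Each location describes its own sequence using
a limited number of bits. A decoder that receives both descriptions
must estimate each sequence to within a prescribed mean-squared error.
The \emph{rate region} consists of the rate pairs for which this can
be done.

For discrete sources and lossless reproduction, the corresponding
region was found by Slepian and Wolf~\cite{SW}. Their result suggests
a scheme for the Gaussian problem: quantize the two sequences
separately, and then apply Slepian-Wolf coding to the quantizer
outputs. Wagner, Tavildar, and Viswanath~\cite{WTV} proved that no
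code does better, and thereby obtained the rate region in closed form.

We give a new proof of their theorem, for the entire region and all
positive distortions. It has three features:
\begin{enumerate}
\item[(\emph{i})] The sum-rate bound comes from a single chain of
inequalities. No random variable is adjoined to the source, no
parameter is tuned, and no optimization problem is solved.
\item[(\emph{ii})] Neither the direct part nor the converse is divided
into cases according to the distortions.
\item[(\emph{iii})] Three classical results are quoted: the
Berger-Tung coding theorem, the maximum-entropy property of the
Gaussian distribution, and the entropy power inequality. The sum-rate
converse uses only the second.
\end{enumerate}

The achievability of the region goes back to Berger~\cite{Berger} and
Tung~\cite{Tung}. Oohama~\cite{Oohama97} established the two bounds on
the individual rates, which left the sum rate open. It was settled
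in~\cite{WTV} by combining a cooperative bound with a bound taken from
the solution of the Gaussian CEO problem~\cite{Oohama05,PTR}. Wang,
Chen, and Wu~\cite{WCW} later dispensed with the CEO theorem, and their
sum-rate proof also avoids the entropy power inequality. They retain an
auxiliary variable that makes the observations conditionally
independent, compare optimal with linear estimation in the semidefinite
order, and minimize the resulting bound over error covariances.
Courtade and Jiao~\cite{CJ} and Courtade~\cite{Courtade} deduced the
whole converse from one strengthened entropy power inequality. That
deduction is brief, but their proofs of the inequality rest on the
doubling method of Geng and Nair~\cite{GN} together with weak
convergence arguments. We borrow from them the form of the sum-rate
constraint as a quadratic inequality in $2^{-2(R_1+R_2)}$.

Our approach is to consider the estimate of the first source that the
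decoder would form if it were also shown the second source. The
distortion is the error of this estimate plus the error with which the
actual decoder approximates it. Such a splitting is familiar from
remote source coding~\cite{WolfZiv}. To bound the second term we use an
idea of Atalik, K\"ose, and Gastpar~\cite{AKG}. They showed that
$h(E[x|y]) \ge 2h(x) - h(y)$ when $y$ is $x$ plus independent Gaussian
noise, extended this to vectors, and applied it to remote source coding
and to the rate loss in the CEO problem. Our Lemma~\ref{mean} is a
conditional version of their inequality and is proved by their method.
The contribution here is the observation that the method survives
conditioning on the outputs of two separate encoders, and that it then
yields the exact sum rate.

Section~\ref{formulation} states the theorem and rewrites it in a more
convenient form. Section~\ref{direct} proves the direct part.
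Section~\ref{prelim} treats the individual rates and the entropy of the
conditional mean, and Section~\ref{mainproof} completes the converse.
Section~\ref{remarks} comments on the scope of the argument.

Vectors and matrices are written in boldface, $|\ve{C}|$ is the
determinant of $\ve{C}$, and $\log$ is to base two. The entropy power
of a random vector $\ve{x}$ in $\mathbb{R}^n$ given a random variable
$s$ is
\[
N(\ve{x}|s) = \frac{1}{2\pi e}\, 2^{2h(\ve{x}|s)/n},
\]
where $h(\ve{x}|s)$ is the usual conditional differential entropy,
averaged over $s$. We define $N(\ve{x})$ and $N(\ve{x}|s=k)$ in the
same way.

\section{Problem Formulation and Main Result}
\label{formulation}

Let $y_1$ and $y_2$ be jointly Gaussian with zero means, unit
variances, and correlation coefficient $\rho$. As in~\cite{WTV}, we
take $0<\rho<1$. The vectors $\ve{y}_1$ and $\ve{y}_2$ in
$\mathbb{R}^n$ hold $n$ independent copies of this pair.

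A code of block length $n$ consists of measurable encoders
$f_j:\mathbb{R}^n\to\{1,\ldots,M_j\}$ and decoders $\varphi_j$, for
$j\in\{1,2\}$. We denote its messages and estimates by
\[
w_j=f_j(\ve{y}_j), \qquad w=(w_1,w_2), \qquad
\hat{\ve{y}}_j=\varphi_j(w)\in\mathbb{R}^n.
\]

\begin{defn}
The vector $(R_1,R_2,d_1,d_2)$ is \emph{strict-sense achievable} if
some code, of some block length $n$, satisfies
\begin{equation}
\label{feasible}
R_j\ge\frac1n\log M_j \quad\text{and}\quad
d_j\ge\frac1n E\|\ve{y}_j-\hat{\ve{y}}_j\|^2, \qquad j\in\{1,2\}.
\end{equation}
It is \emph{achievable} if it is a limit of strict-sense achievable
vectors. The \emph{rate region} $\mathcal{R}^\star(d_1,d_2)$ is the set
of $(R_1,R_2)$ for which $(R_1,R_2,d_1,d_2)$ is achievable.
\end{defn}

With $\log^+x=\max(\log x,0)$, define
\begin{align*}
\mathcal{R}_1^\star(d_1)&=\left\{(R_1,R_2): R_1\ge\frac12\log^+
  \frac{1-\rho^2+\rho^2 2^{-2R_2}}{d_1}\right\},\\
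\mathcal{R}_2^\star(d_2)&=\left\{(R_1,R_2): R_2\ge\frac12\log^+
  \frac{1-\rho^2+\rho^2 2^{-2R_1}}{d_2}\right\},\\
\mathcal{R}_{\mathrm{sum}}^\star(d_1,d_2)&=\left\{(R_1,R_2):
  R_1+R_2\ge\frac12\log^+
  \frac{(1-\rho^2)\,\beta(d_1,d_2)}{2d_1d_2}\right\},
\end{align*}
where
\[
\beta(d_1,d_2)=1+\sqrt{1+\frac{4\rho^2d_1d_2}{(1-\rho^2)^2}}.
\]

\begin{theorem}[Wagner, Tavildar, and Viswanath~\cite{WTV}]
\label{main}
For all $d_1,d_2>0$,
\begin{equation}
\label{region}
\mathcal{R}^\star(d_1,d_2)=\mathcal{R}_1^\star(d_1)\cap
\mathcal{R}_2^\star(d_2)\cap\mathcal{R}_{\mathrm{sum}}^\star(d_1,d_2).
\end{equation}
\end{theorem}

It is easier to work with bounds on the distortions than with bounds on
the rates. Throughout, let
\[
\sigma^2=1-\rho^2, \qquad g(x)=\sigma^2+\rho^2x, \qquad
r_j=2^{-2R_j}, \qquad t=r_1r_2.
\]
Then $(R_1,R_2)$ lies in the right-hand side of~(\ref{region}) if and
only if $R_1,R_2\ge0$ and
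\begin{align}
\label{one} d_1&\ge r_1\,g(r_2),\\
\label{two} d_2&\ge r_2\,g(r_1),\\
\label{sum} d_1d_2&\ge t\,g(t).
\end{align}
Indeed, the effect of writing $\log^+$ instead of $\log$ is just to
make the rates nonnegative. The first two bounds then rearrange
to~(\ref{one}) and~(\ref{two}). The third is equivalent to~(\ref{sum})
because $x\,g(x)$ increases on $[0,\infty)$ and equals $d_1d_2$ at
\[
x=\frac{2d_1d_2}{\sigma^2+\sqrt{\sigma^4+4\rho^2d_1d_2}}
 =\frac{2d_1d_2}{\sigma^2\beta(d_1,d_2)}.
\]

\section{Direct Part}
\label{direct}

For $p_1,p_2\in(0,1]$, consider the Gaussian test channels
\[
u_j=\sqrt{1-p_j}\;y_j+\sqrt{p_j}\;z_j, \qquad j\in\{1,2\},
\]
where $z_1$ and $z_2$ are standard Gaussians, independent of each other
and of $(y_1,y_2)$. Quantization followed by Slepian-Wolf coding gives
the following classical result; see also~\cite{Oohama97}
and~\cite[Ch.~12]{EGK}.

\begin{prop}[Berger-Tung Inner Bound~\cite{Berger,Tung}]
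\label{BT}
The vector $(R_1,R_2,d_1,d_2)$ is achievable if, for some
$p_1,p_2\in(0,1]$,
\[
R_1\ge I(y_1;u_1|u_2), \qquad R_2\ge I(y_2;u_2|u_1), \qquad
R_1+R_2\ge I(y_1,y_2;u_1,u_2),
\]
and $d_j\ge\Var(y_j|u_1,u_2)$ for $j\in\{1,2\}$.
\end{prop}

What remains is to exhibit $p_1$ and $p_2$.

\begin{lemma}
\label{achieve}
If $R_1,R_2\ge0$ and (\ref{one})--(\ref{sum}) hold, then
$(R_1,R_2,d_1,d_2)$ is achievable.
\end{lemma}

\begin{proof}
We first evaluate the quantities in Proposition~\ref{BT}. Each $u_j$
has unit variance, and the covariance matrix of $(u_1,u_2)$ has
determinant
\[
\Delta=1-\rho^2(1-p_1)(1-p_2)=\Var(u_1|u_2).
\]
Since $\Var(y_1|u_2)=g(p_2)$, it follows that
\begin{equation}
\label{channel}
\begin{gathered}
I(y_1,y_2;u_1,u_2)=\frac12\log\frac{\Delta}{p_1p_2}, \qquad
I(y_1;u_1|u_2)=\frac12\log\frac{\Delta}{p_1},\\
\Var(y_1|u_1,u_2)=g(p_2)\,2^{-2I(y_1;u_1|u_2)}
  =\frac{p_1\,g(p_2)}{\Delta},
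\end{gathered}
\end{equation}
and likewise with the indices exchanged. We also use the identity
\begin{equation}
\label{identity}
g(x)\,g(x')=g(xx')-\sigma^2\rho^2(1-x)(1-x'),
\end{equation}
which is checked by expanding both sides.

As $r_1,r_2\le1$, (\ref{identity}) and~(\ref{sum}) give
$r_1g(r_2)\cdot r_2g(r_1)\le t\,g(t)\le d_1d_2$. By~(\ref{one}),
(\ref{two}), and the intermediate value theorem, there are
\[
\delta_1\in[r_1g(r_2),d_1] \quad\text{and}\quad
\delta_2\in[r_2g(r_1),d_2] \quad\text{with}\quad
\delta_1\delta_2=t\,g(t).
\]
The function $p\mapsto t\,g(p)/p=t(\rho^2+\sigma^2/p)$ maps $(0,r_2]$
onto $[r_1g(r_2),\infty)$ and $(0,r_1]$ onto $[r_2g(r_1),\infty)$. So
we may choose $p_1\in(0,r_1]$ and $p_2\in(0,r_2]$ such that
\[
\delta_1=\frac{t\,g(p_2)}{p_2}, \qquad
\delta_2=\frac{t\,g(p_1)}{p_1}.
\]
By~(\ref{identity}), $g(p_1)g(p_2)=\sigma^2\Delta+\rho^2p_1p_2$. The
equation $\delta_1\delta_2=t\,g(t)$ therefore reads
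\[
\frac{\sigma^2t^2\Delta}{p_1p_2}+\rho^2t^2=\sigma^2t+\rho^2t^2,
\]
that is, $\Delta=p_1p_2/t$. Substituting into~(\ref{channel}), we find
that $I(y_1,y_2;u_1,u_2)=R_1+R_2$,
\[
I(y_1;u_1|u_2)=\frac12\log\frac{p_2}{r_1r_2}\le R_1,
\quad\text{and}\quad
\Var(y_1|u_1,u_2)=\delta_1\le d_1.
\]
The two remaining conditions of Proposition~\ref{BT} hold by symmetry.
\end{proof}

\section{Converse Preliminaries}
\label{prelim}

From here on we fix a code satisfying~(\ref{feasible}). The entropies
and expectations that appear below are finite; the routine check is in
Appendix~\ref{finite}. We need two textbook
facts~\cite[Theorems 8.6.5 and 17.7.3]{CT}.

\begin{prop}
\label{facts}
Let $\ve{x}$ be a random vector in $\mathbb{R}^n$ with a density,
finite entropy, and finite second moments.
\begin{enumerate}
\item[(i)] \emph{(Maximum entropy.)}
$N(\ve{x})\le|\Cov(\ve{x})|^{1/n}\le\frac1nE\|\ve{x}\|^2$.
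\item[(ii)] \emph{(Entropy power inequality.)} If $\ve{z}$ is Gaussian
with covariance $\sigma^2\ve{I}$ and is independent of $\ve{x}$, then
$N(\ve{x}+\ve{z})\ge N(\ve{x})+\sigma^2$.
\end{enumerate}
\end{prop}

For any function $\psi$ we have $h(\ve{x}|s)\le h(\ve{x}-\psi(s))$, so
part~(\emph{i}) implies
\begin{equation}
\label{maxent}
N(\ve{x}|s)\le\frac1nE\|\ve{x}-\psi(s)\|^2.
\end{equation}

The bounds on the individual rates are due to Oohama~\cite{Oohama97}.
We include his argument, which is the only place where
part~(\emph{ii}) is used.

\begin{lemma}
\label{individual}
Inequalities (\ref{one}) and (\ref{two}) hold.
\end{lemma}

\begin{proof}
Write $\ve{y}_1=\rho\ve{y}_2+\ve{z}$, where $\ve{z}$ is Gaussian with
covariance $\sigma^2\ve{I}$ and is independent of $(\ve{y}_2,w_2)$. For
each value $k$ of $w_2$ having positive probability, the entropy power
inequality gives
\[
N(\ve{y}_1|w_2=k)\ge g\bigl(N(\ve{y}_2|w_2=k)\bigr).
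\]
Take logarithms and average over $k$. Since
$\lambda\mapsto\log g(2^\lambda)$ is convex, Jensen's inequality yields
$N(\ve{y}_1|w_2)\ge g(N(\ve{y}_2|w_2))$.

Conditioning on $w_j$ lowers a differential entropy by at most
$H(w_j)\le nR_j$. Hence $N(\ve{y}_2|w_2)\ge r_2$ and,
using~(\ref{maxent}),
\[
d_1\ge N(\ve{y}_1|w)\ge r_1N(\ve{y}_1|w_2)\ge r_1\,g(r_2).
\]
Exchanging the indices gives~(\ref{two}).
\end{proof}

For the sum rate, let
\[
\ve{m}=E[\ve{y}_1|\ve{y}_2,w] \qquad\text{and}\qquad
\kappa=\rho/\sigma^2.
\]
The next lemma limits how well $\ve{m}$ can be predicted from the
messages alone. Its proof follows~\cite{AKG} and rests on the fact that
the Jacobian of a conditional mean in Gaussian noise is a multiple of
the conditional covariance~\cite{HN}.

\begin{lemma}
\label{mean}
$N(\ve{m}|w)\ge\kappa^2\,N(\ve{y}_1|\ve{y}_2,w)^2\,N(\ve{y}_2|w)$.
\end{lemma}

\begin{proof}
Fix a value $(k,\ell)$ of $w$ having positive probability, and put
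$A=f_1^{-1}(k)$ and $B=f_2^{-1}(\ell)$. Given $w=(k,\ell)$, the density
of $(\ve{y}_1,\ve{y}_2)$ at $(\ve{x},\ve{v})$ is proportional to
\[
1_A(\ve{x})\,1_B(\ve{v})\exp\left(\kappa\,\ve{v}^T\ve{x}
  -\frac{\|\ve{x}\|^2+\|\ve{v}\|^2}{2\sigma^2}\right).
\]
Given also that $\ve{y}_2=\ve{v}$, the density of $\ve{y}_1$ is
therefore
\begin{equation}
\label{family}
q_{\ve{v}}(\ve{x})=\frac{1_A(\ve{x})}{Z(\ve{v})}
  \exp\left(\kappa\,\ve{v}^T\ve{x}-\frac{\|\ve{x}\|^2}{2\sigma^2}\right),
\end{equation}
where $Z(\ve{v})$ is the normalizing integral. Since $A$ has positive
measure, (\ref{family}) defines a density for every
$\ve{v}\in\mathbb{R}^n$. Let $\bmu(\ve{v})$ be its mean and
$\ve{C}(\ve{v})$ its covariance matrix. On the event $w=(k,\ell)$ we
have $\ve{m}=\bmu(\ve{y}_2)$.

The Gaussian factor allows us to differentiate $Z$ under the integral
sign any number of times, which gives
\[
\nabla\ln Z=\kappa\bmu, \qquad \nabla^2\ln Z=\kappa^2\ve{C}.
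\]
The covariance matrix of a density is positive definite. Thus $\ln Z$
is strictly convex, and $\bmu$ is a smooth one-to-one map whose Jacobian
matrix $\kappa\ve{C}$ is everywhere nonsingular. By the change of
variables formula,
\[
h(\ve{m}|w=(k,\ell))=h(\ve{y}_2|w=(k,\ell))
  +E\bigl[\log|\kappa\ve{C}(\ve{y}_2)|\;\big|\;w=(k,\ell)\bigr].
\]
By Proposition~\ref{facts}(\emph{i}), for every $\ve{v}$,
\begin{equation}
\label{detlower}
\log|\ve{C}(\ve{v})|\ge2h(q_{\ve{v}})-n\log(2\pi e).
\end{equation}
Insert~(\ref{detlower}) into the preceding equation and average over
$(k,\ell)$. The result is
\[
h(\ve{m}|w)\ge h(\ve{y}_2|w)+n\log\kappa
  +2h(\ve{y}_1|\ve{y}_2,w)-n\log(2\pi e).
\]
Multiplying by $2/n$ and exponentiating proves the lemma.
\end{proof}

\section{Proof of the Main Result}
\label{mainproof}

We can now bound the sum rate.

\begin{lemma}
\label{central}
Inequality (\ref{sum}) holds.
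\end{lemma}

\begin{proof}
Let $a=N(\ve{y}_1|\ve{y}_2,w)$ and $b=N(\ve{y}_2|w)$. By the chain
rule,
\begin{align*}
h(\ve{y}_1|\ve{y}_2,w)+h(\ve{y}_2|w)
  &=h(\ve{y}_1,\ve{y}_2)-H(w)\\
  &\ge\frac n2\log\bigl[(2\pi e)^2\sigma^2\bigr]-n(R_1+R_2),
\end{align*}
which says that $ab\ge\sigma^2t$. The error $\ve{y}_1-\ve{m}$ is
orthogonal to $\ve{m}-\hat{\ve{y}}_1$, since the latter is a function
of $(\ve{y}_2,w)$. Hence, by~(\ref{maxent}) and Lemma~\ref{mean},
\begin{equation}
\label{split}
\begin{split}
d_1&\ge\frac1nE\|\ve{y}_1-\ve{m}\|^2
      +\frac1nE\|\ve{m}-\hat{\ve{y}}_1\|^2\\
   &\ge a+N(\ve{m}|w)\\
   &\ge a+\kappa^2a^2b.
\end{split}
\end{equation}
Also $d_2\ge b$ by~(\ref{maxent}). Multiplying, and recalling that
$\kappa\sigma^2=\rho$, we obtain
\[
d_1d_2\ge ab+\kappa^2(ab)^2\ge\sigma^2t+\rho^2t^2=t\,g(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{individual} and~\ref{central}, every strict-sense
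achievable vector has $R_1,R_2\ge0$ and
satisfies~(\ref{one})--(\ref{sum}). These conditions define a closed
subset of $\mathbb{R}^4$, so every achievable vector satisfies them as
well. Conversely, they imply achievability by Lemma~\ref{achieve}. We
saw in Section~\ref{formulation} that they describe the right-hand side
of~(\ref{region}).
\end{proof}

\subsection{Reprise}

The two terms of $t\,g(t)=\sigma^2t+\rho^2t^2$ correspond to the two
parts of the error in~(\ref{split}). The first part would remain even
if the decoder knew $\ve{y}_2$. It gives $d_1d_2\ge\sigma^2t$, a bound
that applies to a centralized encoder too.

The second part arises because $\ve{m}$ varies with $\ve{y}_2$, which
the decoder does not know. This is where the separation of the encoders
enters. Each pair of messages confines the source to a product set
$A\times B$, so the set $A$ in~(\ref{family}) does not depend on
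$\ve{v}$. Changing $\ve{v}$ merely tilts the density, and the mean
responds at a rate proportional to the covariance. Any uncertainty
about $\ve{y}_2$ is thus passed on to $\ve{m}$, at a cost of at least
$\rho^2t^2$ in the product of the distortions.

\section{Concluding Remarks}
\label{remarks}

We have rederived the quadratic Gaussian two-encoder rate region, with
a sum-rate converse that works directly with the conditional law of the
source given the messages. We close with two comments on the reach of
the argument.

\subsection{An Extremal Inequality}

The proof of Lemma~\ref{central} shows that
\[
d_1\,N(\ve{y}_2|w)\ge t\,g(t).
\]
Courtade and Jiao~\cite{CJ} proved the stronger inequality in which
$d_1$ is replaced by $N(\ve{y}_1|w)$, and their version also yields
Lemma~\ref{individual}. We have not reproved it. Theorem~\ref{main}
concerns squared error and does not require it, and keeping the squared
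error on one side is what makes the orthogonality principle available.

\subsection{Generalizations}

The methods of~\cite{WTV} and~\cite{WCW} apply to some problems with
more than two sources, and~\cite{WTV} also treats distortion
constraints on linear combinations of the sources. Those extensions are
not addressed here. It would be interesting to know whether an analogue
of~(\ref{split}) can replace the auxiliary source in them as well.

\appendix

\section{Finiteness of the Entropies}
\label{finite}

Consider the conditional densities of $\ve{y}_j$ given $w_j$, given the
other message, or given $w$, and that of $\ve{y}_1$ given
$(\ve{y}_2,w)$. By Bayes' rule, each is a Gaussian density multiplied
or divided by (conditional) probabilities of the messages. Evaluate its
logarithm at the random outcome. The Gaussian factor contributes a
quadratic polynomial in the source, which is integrable. The logarithm
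of each probability is nonpositive and has mean at least
$-\log(M_1M_2)$, so it is integrable too. Thus all of the corresponding
entropies are finite. As the messages take finitely many values, the
same holds conditionally on any value having positive probability.

In the proof of Lemma~\ref{mean}, Fubini's theorem now shows that the
right-hand side of~(\ref{detlower}) is integrable at $\ve{v}=\ve{y}_2$.
In the other direction, $\log|\ve{C}|\le(\log e)\,\tr\,\ve{C}$, and the
mean of $\tr\,\ve{C}$ over $(\ve{y}_2,w)$ is
$E\|\ve{y}_1-\ve{m}\|^2\le n$. Hence $\log|\ve{C}(\ve{y}_2)|$ is
integrable, and the change of variables formula gives a finite value
for $h(\ve{m}|w)$.

\end{document}
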